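\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\prior}{\mu^*}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\mc}{\mathrm{mc}}
\newcommand{\classP}{\mathsf{P}}
\newcommand{\classNP}{\mathsf{NP}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\allowdisplaybreaks

\title{The Complexity of Information Design\\ for Congestion Games with Unknown Demand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study public signaling in non-atomic network congestion games whose demand is random. A principal sees the demand and decides what to disclose, with the aim of minimizing the expected total cost of the resulting Wardrop equilibrium. Griesbach, Hoefer, Klimm, and Koglin gave a fully polynomial-time approximation scheme (FPTAS) for two states, one commodity, and affine costs. We obtain three results.
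First, we lift all three restrictions. We give an FPTAS for any number of states and commodities and for polynomial costs of any fixed degree, provided that the matrix of demands has fixed rank. This includes every fixed number of commodities, as well as arbitrarily many commodities whose demands share a common random factor.
Second, we prove that exact optimization is $\classNP$-hard already for two states, one commodity, and affine costs. Thus, unless $\classP=\classNP$, the dependence on $1/\epsilon$ cannot be made polylogarithmic.
Third, we show that neither of our two assumptions can be dropped. If the rank or the degree is unbounded, there is no polynomial-time approximation scheme unless $\classP=\classNP$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Drivers usually pick a route without knowing how many others are on the road. A navigation service has this information, and it can influence the traffic by choosing how much of it to publish. Griesbach, Hoefer, Klimm, and Koglin~\cite{GHKK24} formalized this as a problem of information design. A state of nature determines the demand of a non-atomic congestion game. A principal announces a randomized map from states to public signals. The players see the signal and settle in a Wardrop equilibrium for their updated belief. The principal wants to minimize the expected total cost.

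The main algorithmic result of~\cite{GHKK24} is an FPTAS for single-commodity games with affine costs and \emph{two} states. It uses that a belief over two states is a single number and that the equilibrium cost is monotone in this number. With more states, the principal also has to decide which states to pool.

\begin{example}
\label{ex:intro}
The \emph{Braess network} has vertices $s,v,w,t$, two \emph{variable} edges $(s,v)$ and $(w,t)$, two \emph{constant} edges $(s,w)$ and $(v,t)$, and an edge $(v,w)$ of cost zero. Let a variable edge with load $y$ have cost $y$, and let the constant edges have cost $2$. Suppose that the demand is $1$, $2$, or $6$, each with probability $1/3$.

If the demand is revealed, the equilibrium travel times are $2$, $4$, and $5$, so the expected total cost is $(2+8+30)/3=80/6$. If nothing is revealed, the players split evenly between the two outer paths, and the cost is $77/6$. It is better to announce only whether the demand equals $1$. If it does not, the players again split evenly, and the overall cost is $(2+6+30)/3=76/6$.
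\hfill$\blacksquare$
\end{example}

Realistic instances have many demand levels, many origin-destination pairs, and non-linear costs; the standard cost functions of the Bureau of Public Roads (BPR)~\cite{BPR64} have degree four. The beliefs then form a simplex of high dimension, which is too large to be sampled on a grid. We determine when near-optimal signaling remains tractable.

\paragraph{Contribution.}
Two parameters govern the problem. One is the maximum degree $p$ of the cost functions. The other is the rank $r$ of the matrix that lists the demand of each commodity in each state. The rank is at most the number of commodities, and it is $1$ if a fixed origin-destination matrix is scaled by a random factor. The model of~\cite{GHKK24} has $p=r=1$.

We define the model in Section~\ref{sec:prelim}. In Section~\ref{sec:structure} we show that each signal needs to pool only a number of states bounded in terms of $p$ and $r$, and that the equilibrium cost is stable when a belief is rounded. Section~\ref{sec:fptas} derives our main result, an FPTAS for fixed $p$ and $r$ and any number of states and commodities (Theorem~\ref{thm:fptas}). It contains \cite[Theorem~1]{GHKK24} as a special case. For one commodity and affine costs we also give a faster algorithm, in which the number of equilibrium computations depends neither on the network nor on the number of states (Proposition~\ref{prop:fast}).

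The exact algorithm of~\cite{GHKK24} enumerates equilibrium supports, of which there can be exponentially many. Whether an optimal scheme can be found in polynomial time is not decided there. In Section~\ref{sec:exact} we prove that the problem is $\classNP$-hard even in the two-state setting of \cite[Theorem~1]{GHKK24} (Theorem~\ref{thm:nphard}). In Section~\ref{sec:apx} we rule out a polynomial-time approximation scheme for $p=1$ and unbounded $r$, and for $r=1$ and unbounded $p$, unless $\classP=\classNP$ (Theorem~\ref{thm:apx}).

\paragraph{Related Work.}
The closest work is~\cite{GHKK24}. We take from it the model and, for affine costs, the notion of a virtual demand. We are not aware of an earlier FPTAS for three or more demand states, or of an earlier hardness result for unknown demand. When the cost functions are unknown instead, Bhaskar, Cheng, Ko, and Swamy~\cite{BCKS16} showed that full information revelation approximates the optimum within the price of anarchy, and that beating the factor $4/3$ is $\classNP$-hard for one commodity and affine costs. Theorem~\ref{thm:fptas} therefore separates the two kinds of uncertainty. Exact algorithms for special cases with unknown costs appear in~\cite{GHKK22}.

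Several of our tools have precedents. Solving a linear program over a finite set of posteriors is standard in algorithmic signaling~\cite{CCDEHT15,BCKS16}. Our reduction to posteriors of small support rests on the classical description of the extreme points of moment sets~\cite{Winkler88}. Kolotilin, Corrao, and Wolitzky~\cite{KCW25} use the same idea to obtain signals that pool at most two states. Square-root stability estimates for congestion games with known demand were given by Wu and M\"ohring~\cite{WM20} for perturbed games, and by Cheng and Jiang~\cite{CJ26}, with tight constants, for approximate equilibria. Lemma~\ref{lem:stable} is an estimate of this type, stated in terms of the potential.

The proof of Theorem~\ref{thm:nphard} builds on Disser and Skutella~\cite{DS13}. They simplified the exponential minimum-cost flow instances of Zadeh~\cite{Zadeh73} and encoded \textsc{Partition} in two oppositely perturbed copies of a counting network. Klimm and Warode~\cite{KW22} noted the consequences for parametric Wardrop equilibria with discontinuous costs. We add two steps. We read the answer off the lower convex envelope of the marginal cost, and we realize the construction with affine costs and without capacities.

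\section{Preliminaries}
\label{sec:prelim}

\paragraph{Signaling.}
Let $\Theta$ be a set of $l$ states with a prior distribution $\prior$, where $\prior_\theta>0$ for all $\theta$. A \emph{signaling scheme} is a finite family $\phi=(\phi^\sigma)_{\sigma\in\Sigma}$ of vectors in $\R^\Theta_{\ge0}$ with $\sum_\sigma\phi^\sigma=\prior$. The entry $\phi^\sigma_\theta$ is the joint probability of state $\theta$ and signal $\sigma$. After seeing $\sigma$, the players hold the belief $\phi^\sigma/\|\phi^\sigma\|_1$. It is convenient not to normalize, so we call every vector $\mu\in\R^\Theta_{\ge0}$ a \emph{belief}. We write $\chi_\theta$ for the unit vector of state $\theta$, $[k]=\{1,\dots,k\}$, and $y^+=\max\{y,0\}$. Inequalities between vectors are meant entrywise.

\paragraph{Network Congestion Games.}
We are given a directed graph $G=(V,E)$, possibly with parallel edges, and $k$ commodities. Commodity $i$ travels from a vertex $s_i$ to a vertex $t_i$ reachable from $s_i$. It has demand $d_{\theta,i}\ge0$ in state $\theta$. We denote by $r$ the rank of the matrix $(d_{\theta,i})$. A state without demand affects no cost, so we assume that every row $d_\theta$ is non-zero. Edge $e$ has the cost function
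\[
c_e(y)=\sum_{j=0}^p a_{e,j}\,y^j,\qquad a_{e,j}\ge0 .
\]
All data are rational, and all $p+1$ coefficients of each edge are listed in the input.

A \emph{flow} $x$ consists of a probability distribution over the $s_i$-$t_i$-paths for each commodity $i$. Let $x_{e,i}$ be the fraction of commodity $i$ that uses $e$. The load of $e$ in state $\theta$ is $f_{e,\theta}(x)=\sum_i d_{\theta,i}x_{e,i}$. As in~\cite{GHKK24}, a player travels with a probability proportional to the realized demand of her commodity and has cost zero otherwise. Up to a positive factor that depends only on $i$, her expected cost on edge $e$ under belief $\mu$ is
\[
c_{e,i}(x\mid\mu)=\sum_{\theta}\mu_\theta\, d_{\theta,i}\,c_e\bigl(f_{e,\theta}(x)\bigr).
\]
A flow is a \emph{Wardrop equilibrium} for $\mu$ if every commodity $i$ uses only shortest paths with respect to $c_{e,i}(x\mid\mu)$. The \emph{total cost} and the \emph{potential} of a flow are
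\begin{align*}
C(x\mid\mu)&=\sum_{i,e}x_{e,i}\,c_{e,i}(x\mid\mu)=\sum_{\theta,e,j}\mu_\theta\, a_{e,j}\,f_{e,\theta}(x)^{j+1},\\
\Phi(x\mid\mu)&=\sum_{\theta,e,j}\mu_\theta\,\frac{a_{e,j}}{j+1}\,f_{e,\theta}(x)^{j+1}.
\end{align*}
Both are linear and non-decreasing in $\mu$, and
\begin{equation}
\label{eq:sandwich}
\Phi(x\mid\mu)\le C(x\mid\mu)\le(p+1)\,\Phi(x\mid\mu),\qquad C(x\mid\mu)\le U\|\mu\|_1,
\end{equation}
where $U=1+\sum_e \bar d\,c_e(\bar d)$ and $\bar d=\max_\theta\sum_i d_{\theta,i}$.

The potential is convex in $x\ge0$, and its partial derivative with respect to $x_{e,i}$ is $c_{e,i}(x\mid\mu)$. The first-order optimality conditions thus give the usual characterization of equilibria, cf.~\cite{BMW56}.

\begin{proposition}
\label{prop:beckmann}
A flow $x$ is a Wardrop equilibrium for $\mu$ if and only if it minimizes $\Phi(\cdot\mid\mu)$. In this case, every flow $y$ satisfies
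$\sum_{\theta,e}\mu_\theta\, c_e(f_{e,\theta}(x))\,(f_{e,\theta}(y)-f_{e,\theta}(x))\ge0$.
\end{proposition}

Let $\Phi(\mu)$ be the minimum potential. All equilibria for $\mu$ have the same total cost, as Lemma~\ref{lem:stable} below shows, and we denote this cost by $C(\mu)$. Since $C(\alpha\mu)=\alpha C(\mu)$ for $\alpha\ge0$, the expected cost of a scheme is
\[
C(\phi)=\sum_{\sigma\in\Sigma}C(\phi^\sigma).
\]
We put $\OPT=\inf_\phi C(\phi)$.

The model of~\cite{GHKK24} is the case $k=p=1$ with positive slopes and largest demand $1$. The last condition is only a normalization: dividing all demands by $\bar d$ and replacing $c_e(y)$ by $c_e(\bar d y)$ preserves the equilibria and divides all total costs by $\bar d$.

\section{Structural Properties}
\label{sec:structure}

The minimum potential is well behaved under perturbations of the belief, since it is a minimum of linear functions. Our first lemma lets us transfer this to the total cost.

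\begin{lemma}
\label{lem:stable}
Let $x$ be a Wardrop equilibrium for $\mu$, let $y$ be any flow, and let $g=\Phi(y\mid\mu)-\Phi(\mu)$. Then
\[
\Bigl|\sqrt{C(y\mid\mu)}-\sqrt{C(x\mid\mu)}\Bigr|\le\sqrt{(p+1)\,g}.
\]
\end{lemma}

\begin{proof}
For $u,v\ge0$, let $B_j(u,v)=\frac{v^{j+1}-u^{j+1}}{j+1}-u^j(v-u)$. Then $B_0=0$. For $j\ge1$ and $q=j+1$, the weighted inequality of arithmetic and geometric means gives
\begin{equation}
\label{eq:amgm}
q\,B_j(u,v)-\bigl(v^{q/2}-u^{q/2}\bigr)^2=(q-2)\,u^q+2\,(uv)^{q/2}-q\,u^{q-1}v\ge0 .
\end{equation}
By the inequality in Proposition~\ref{prop:beckmann},
\begin{equation}
\label{eq:gap}
g\ge\sum_{\theta,e,j}\mu_\theta\, a_{e,j}\,B_j\bigl(f_{e,\theta}(x),f_{e,\theta}(y)\bigr).
\end{equation}
Let $z(y)$ be the vector with one entry $\sqrt{\Phi(y\mid\mu)}$ and, for all $\theta$, $e$, and $j\ge1$, one entry
\[
\sqrt{\tfrac{j}{j+1}\,\mu_\theta\, a_{e,j}}\;f_{e,\theta}(y)^{(j+1)/2}.
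\]
Define $z(x)$ in the same way. Then $\|z(y)\|_2^2=C(y\mid\mu)$ and $\|z(x)\|_2^2=C(x\mid\mu)$. The first entries of the two vectors differ by at most $\sqrt g$. Hence \eqref{eq:amgm} and \eqref{eq:gap} yield
\[
\|z(y)-z(x)\|_2^2\le g+\sum_{\theta,e,j}j\,\mu_\theta\, a_{e,j}\,B_j\bigl(f_{e,\theta}(x),f_{e,\theta}(y)\bigr)\le(p+1)\,g .
\]
The claim follows from the triangle inequality.
\end{proof}

For $p\ge2$ the value $C(\mu)$ may be irrational, but we can evaluate it to high precision.

\begin{corollary}
\label{cor:eval}
Given a rational belief $\mu\neq0$ and a rational $\kappa>0$, a rational number $\widetilde C(\mu)\in[C(\mu),C(\mu)+\kappa]$ can be computed in time polynomial in the encoding lengths of the game, $\mu$, and $\kappa$.
\end{corollary}

\begin{proof}
Consider the polytope of all vectors in $[0,1]^{E\times[k]}$ that form a unit $s_i$-$t_i$-flow for each $i$. On this explicitly given polytope, $\Phi(\cdot\mid\mu)$ is an at most exponentially large convex function whose value and gradient can be computed in polynomial time. The ellipsoid method~\cite{GLS88} therefore finds a point of the polytope whose value is within $g$ of the minimum, in time polynomial in the input size and $\log(1/g)$. Cancelling cycles does not increase the potential and produces a flow $y$. By Lemma~\ref{lem:stable} and \eqref{eq:sandwich},
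\[
|C(y\mid\mu)-C(\mu)|\le2\sqrt{(p+1)\,g\,U\|\mu\|_1}.
\]
We choose $g=\kappa^2/(16(p+1)U\|\mu\|_1)$ and return $C(y\mid\mu)+\kappa/2$.
\end{proof}

The next lemma bounds the effect of rounding a belief down. It takes over the role that monotonicity has in~\cite{GHKK24}.

\begin{lemma}
\label{lem:round}
Let $\eta\in(0,1]$, $\delta=\eta^2/(2(p+1))$, and $\tau\ge0$. If two beliefs satisfy $\nu\le\mu\le(1+\delta)\nu+\tau\prior$, then
\[
C(\nu)\le(1+2\eta)\,C(\mu)+\eta\tau U/\delta .
\]
\end{lemma}

\begin{proof}
Let $x$ and $y$ be equilibria for $\mu$ and $\nu$, respectively. Then
\[
\Phi(y\mid\mu)\le(1+\delta)\Phi(y\mid\nu)+\tau U\le(1+\delta)\Phi(x\mid\nu)+\tau U\le(1+\delta)\Phi(\mu)+\tau U .
\]
So $g=\Phi(y\mid\mu)-\Phi(\mu)$ is at most $\delta C(\mu)+\tau U$. By Lemma~\ref{lem:stable},
\[
C(\nu)\le C(y\mid\mu)\le\Bigl(\sqrt{C(\mu)}+\sqrt{(p+1)g}\Bigr)^2\le(1+\eta)\,C(\mu)+\Bigl(1+\frac1\eta\Bigr)(p+1)\,g .
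\]
It remains to note that $(1+1/\eta)(p+1)\le\eta/\delta$.
\end{proof}

Next, we limit the number of states that a signal has to pool. Let
\[
N=\min\Bigl\{\,l,\ \binom{r+p+1}{r}-1\Bigr\},
\]
and call a belief \emph{sparse} if it has at most $N$ non-zero entries. For $r=1$ we have $N\le p+1$.

\begin{lemma}
\label{lem:sparse}
For every signaling scheme $\phi$, there is a scheme of cost at most $C(\phi)$ that consists of at most $l$ sparse beliefs.
\end{lemma}

\begin{proof}
Let $\mathcal L\subseteq\R^\Theta$ be the span of the vectors $((d_\theta^\top w)^j)_{\theta\in\Theta}$ with $w\in\R^k$ and $1\le j\le p+1$. Fix a basis of the column space of the demand matrix. Each of these vectors is a linear combination of entrywise products of $j$ basis vectors. There are $\binom{r+p+1}{r}-1$ monomials of degree between $1$ and $p+1$ in $r$ variables, so $\dim\mathcal L\le N$.

For a belief $\mu$, consider $P_\mu=\{\nu\ge0:\nu-\mu\perp\mathcal L\}$. This polyhedron is bounded, because $\mathcal L$ contains the positive vector $(\sum_i d_{\theta,i})_\theta$. It is defined by non-negativity and at most $N$ equations, so its vertices are sparse. For every flow $x$, edge $e$, and $j\le p$, the vector $(f_{e,\theta}(x)^{j+1})_\theta$ lies in $\mathcal L$. Hence every $\nu\in P_\mu$ satisfies $\Phi(\cdot\mid\nu)=\Phi(\cdot\mid\mu)$ and $C(\cdot\mid\nu)=C(\cdot\mid\mu)$, and thus $C(\nu)=C(\mu)$.

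Write each $\phi^\sigma$ as a convex combination $\sum_h\alpha_h\nu^h$ of vertices of $P_{\phi^\sigma}$, and replace it by the beliefs $\alpha_h\nu^h$. This gives a scheme $\bar\phi$ of the same cost that has only sparse beliefs. Finally, minimize $\sum_\sigma\beta_\sigma C(\bar\phi^\sigma)$ subject to $\sum_\sigma\beta_\sigma\bar\phi^\sigma=\prior$ and $\beta\ge0$. The all-ones vector is feasible, and a basic optimal solution has at most $l$ positive entries. The corresponding beliefs $\beta_\sigma\bar\phi^\sigma$ form the desired scheme.
\end{proof}

We also need two lower bounds on the optimum. The first is a variant of the guarantee for full information revelation in~\cite{BCKS16}.

\begin{lemma}
\label{lem:lower}
We have $\sum_\theta C(\prior_\theta\chi_\theta)\le(p+1)\OPT$. Moreover, in polynomial time we can either determine that all schemes have cost zero or compute a rational number $L$ with $0<L\le\OPT$.
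\end{lemma}

\begin{proof}
By \eqref{eq:sandwich}, every belief satisfies
\[
C(\mu)\ge\Phi(\mu)\ge\sum_\theta\mu_\theta\Phi(\chi_\theta)\ge\frac1{p+1}\sum_\theta\mu_\theta C(\chi_\theta).
\]
Summing over the beliefs of a scheme proves the first claim.

Suppose that every commodity with positive demand in some state has a path on which all cost functions vanish identically. Then $\Phi(\mu)=0$ and hence $C(\mu)=0$ for all $\mu$. Otherwise, fix a commodity $i$ without such a path and a state $\theta$ with $d_{\theta,i}>0$. In every flow, some edge with $c_e\not\equiv0$ has $x_{e,i}\ge1/|E|$. Let $a_{\min}$ be the smallest positive coefficient, and let $L'=a_{\min}\min\{1,d_{\theta,i}/|E|\}^{p+1}$. Then $C(\mu)\ge\mu_\theta L'$ for all $\mu$, so we can take $L=\prior_\theta L'$.
\end{proof}

We close this section with the case $k=p=1$. For a known demand $D>0$, let $\lambda(D)$ be the common cost of the used paths in equilibrium. Let $\Psi(D)$ be the minimum of $\sum_e\int_0^{f_e}c_e(y)\,\mathrm dy$ over all $s$-$t$-flows $f$ of value $D$. Write $m_j(\mu)=\sum_\theta\mu_\theta d_\theta^j$. The ratio $m_2(\mu)/m_1(\mu)$ lies between the smallest and the largest demand. It is the \emph{virtual demand} from the proof of \cite[Lemma~2]{GHKK24}.

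\begin{lemma}
\label{lem:virtual}
Let $k=p=1$. For every belief $\mu\ne0$ and all $D,D'>0$,
\begin{align}
C(\mu)&=m_1(\mu)\,\lambda\bigl(m_2(\mu)/m_1(\mu)\bigr),\label{eq:virtual}\\
\Psi(D')&\ge\Psi(D)+\lambda(D)\,(D'-D).\label{eq:subgradient}
\end{align}
In particular, $\lambda$ is non-decreasing.
\end{lemma}

\begin{proof}
The expected cost of $e$ is $a_{e,1}m_2x_e+a_{e,0}m_1=m_1c_e(x_em_2/m_1)$, which gives \eqref{eq:virtual}. Let $f$ and $f'$ be equilibrium flows of values $D$ and $D'$. Under the edge costs $c_e(f_e)$, every path costs at least $\lambda(D)$, with equality for the paths used by $f$. By convexity,
\[
\Psi(D')-\Psi(D)\ge\sum_e c_e(f_e)(f'_e-f_e)\ge\lambda(D)(D'-D).
\]
Adding \eqref{eq:subgradient} to the same inequality with $D$ and $D'$ exchanged shows that $\lambda$ is monotone.
\end{proof}

\section{FPTAS for Any Number of States}
\label{sec:fptas}

We first outline the argument. By Lemma~\ref{lem:sparse}, it suffices to use sparse beliefs. We round their entries down to a geometric grid, which leaves only polynomially many candidates. By Lemma~\ref{lem:round}, this increases the cost only slightly. The rounded beliefs no longer sum to the prior, but only a small fraction of each state's probability is missing. The principal reveals the state on this remainder, which is cheap by Lemma~\ref{lem:lower}. A linear program then finds the best scheme composed of the candidates.

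\begin{theorem}
\label{thm:fptas}
Given a game of encoding length $\langle I\rangle$ and $\epsilon\in(0,1)$, a signaling scheme with at most $l$ signals and cost at most $(1+\epsilon)\OPT$ can be computed in time $(\langle I\rangle/\epsilon)^{O(N)}$. In particular, for every fixed degree $p$ and rank $r$, there is an FPTAS for optimal signaling with any number of states and commodities.
\end{theorem}

\begin{proof}
We may assume that $1/\epsilon$ is an integer. If all schemes have cost zero, we return any of them. Otherwise, let $L$ be as in Lemma~\ref{lem:lower}, and set
\[
\eta=\frac\epsilon5,\qquad\delta=\frac{\eta^2}{2(p+1)},\qquad\tau=\frac{\delta L}{l\,U}.
\]
Since $L\le\OPT\le U$, we have $l\tau\le\delta$. Let $T$ be the least integer with $(1+\delta)^{-T}\le\tau$, and let
\[
\mathcal G=\{0\}\cup\{(1+\delta)^{-h}:h=0,\dots,T\}.
\]
Let $\mathcal S$ be the set of all sparse beliefs $\nu\ne0$ with $\nu_\theta/\prior_\theta\in\mathcal G$ for all $\theta$. It contains the vectors $\prior_\theta\chi_\theta$.

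For every $\nu\in\mathcal S$, the algorithm computes $\widetilde C(\nu)$ by Corollary~\ref{cor:eval} with $\kappa=\eta L\|\nu\|_1$. It then finds a basic optimal solution of
\begin{equation}
\label{eq:lp}
\text{Min.}\ \sum_{\nu\in\mathcal S}\alpha_\nu\widetilde C(\nu)\qquad\text{s.t.}\qquad\sum_{\nu\in\mathcal S}\alpha_\nu\,\nu=\prior,\quad\alpha\ge0,
\end{equation}
and returns the beliefs $\alpha_\nu\nu$ with $\alpha_\nu>0$. They form a scheme with at most $l$ signals, whose cost is at most the value of \eqref{eq:lp}.

\medskip
\noindent\textbf{Approximation Ratio.}
Let $\phi$ be a scheme that consists of at most $l$ sparse beliefs. For each signal $\sigma$, define $\nu^\sigma$ by rounding every ratio $\phi^\sigma_\theta/\prior_\theta\in[0,1]$ down to $\mathcal G$. Then $\nu^\sigma\in\mathcal S\cup\{0\}$ and
\[
\nu^\sigma\le\phi^\sigma\le(1+\delta)\nu^\sigma+\tau\prior .
\]
Lemma~\ref{lem:round} gives
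\[
\sum_\sigma C(\nu^\sigma)\le(1+2\eta)\,C(\phi)+l\eta\tau U/\delta=(1+2\eta)\,C(\phi)+\eta L .
\]
The remainder $\rho=\prior-\sum_\sigma\nu^\sigma$ satisfies $0\le\rho\le(\delta+l\tau)\prior\le2\delta\prior$. By Lemma~\ref{lem:lower},
\[
\sum_\theta\frac{\rho_\theta}{\prior_\theta}\,C(\prior_\theta\chi_\theta)\le2\delta(p+1)\OPT\le\eta\,\OPT .
\]
Put weight $1$ on each non-zero $\nu^\sigma$ and weight $\rho_\theta/\prior_\theta$ on each $\prior_\theta\chi_\theta$, adding the weights of equal vectors. This is a feasible solution of \eqref{eq:lp}. Every feasible solution has $\sum_\nu\alpha_\nu\|\nu\|_1=1$, so the evaluation errors contribute at most $\eta L$ to its objective value. Hence the value of \eqref{eq:lp} is at most
\[
(1+2\eta)\,C(\phi)+2\eta L+\eta\,\OPT\le(1+\epsilon)\,C(\phi).
\]
By Lemma~\ref{lem:sparse}, the infimum of $C(\phi)$ over the schemes considered here is $\OPT$.

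\medskip
\noindent\textbf{Running Time.}
The numbers $U$ and $L$ have encoding length polynomial in $\langle I\rangle$. Thus $T=O(\delta^{-1}\log(1/\tau))$ is polynomial in $\langle I\rangle$ and $1/\epsilon$, and so is the encoding length of every $\nu\in\mathcal S$. Moreover, $|\mathcal S|\le(l(T+2))^N$. The algorithm applies Corollary~\ref{cor:eval} once for each element of $\mathcal S$ and solves one linear program with $|\mathcal S|$ variables and $l$ equations.
\end{proof}

For example, BPR costs and a randomly scaled origin-destination matrix give $N\le5$. Since $N\le l$, the theorem also yields an FPTAS for a fixed number of states and unrestricted degree.

In the model of~\cite{GHKK24}, a one-dimensional grid suffices for any number of states. We use a theorem of Englert, Franke, and Olbrich~\cite{EFO10}: in a single-commodity network whose costs are polynomials of degree at most $p$ with non-negative coefficients, multiplying the demand by $1+\epsilon$ multiplies the equilibrium path cost by at most $(1+\epsilon)^p$.

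\begin{proposition}
\label{prop:fast}
Let $k=p=1$, let all demands lie in $[d_{\min},d_{\max}]$, and let $T=\lceil\log_{1+\epsilon}(d_{\max}/d_{\min})\rceil$. A scheme of cost at most $(1+\epsilon)\OPT$ can be found by computing $T+1$ Wardrop equilibria and solving one linear program with $l(T+1)$ variables.
\end{proposition}

\begin{proof}
Let $D_h=(1+\epsilon)^hd_{\min}$ for $h=0,\dots,T$. Compute the values $\lambda(D_h)$ by convex quadratic programming. Then minimize $\sum_h\lambda(D_h)\,m_1(\phi^h)$ over all schemes $(\phi^0,\dots,\phi^T)$ with $m_2(\phi^h)\le D_h\,m_1(\phi^h)$ for all $h$. This is a linear program. By Lemma~\ref{lem:virtual}, the cost of a feasible scheme is at most its objective value.

Conversely, take any scheme $\phi$. Assign each signal with virtual demand $D$ to the least $h$ with $D_h\ge D$, and add up the beliefs assigned to the same $h$. The result is feasible. Since $\lambda(D_h)\le\lambda((1+\epsilon)D)\le(1+\epsilon)\lambda(D)$, its objective value is at most $(1+\epsilon)C(\phi)$.
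\end{proof}

\section{Hardness of Computing Optimal Schemes}
\label{sec:exact}

We now show that the error $\epsilon$ cannot be avoided, even for two states. By \eqref{eq:virtual}, optimal signaling with two states amounts to evaluating the lower convex envelope of $\lambda$. We construct a network in which $\lambda$ is close to a staircase with exponentially many steps. The corners of the staircase correspond to the candidate solutions of a \textsc{Partition} instance, and the envelope detects the best of them.

We start with capacities and constant costs per unit of flow. For such a network $H$ with a source and a sink, let $F_H(z)$ be the minimum cost of a flow of value $z$. For an integer $q=\sum_{i=1}^nq_i2^{i-1}$ with $q_i\in\{0,1\}$ and numbers $w_1,\dots,w_n$, write $w(q)=\sum_{i=1}^nq_iw_i$. The following network is the counting gadget of Disser and Skutella~\cite{DS13} with different cost parameters. We include a proof for completeness.

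\begin{lemma}
\label{lem:counter}
Let $w_0,\dots,w_n$ be non-negative integers with $w_i\ge w_1+\dots+w_{i-1}$ for all $i\in[n]$. In polynomial time, we can construct a capacitated network $H$ with non-negative costs and maximum flow value $2^n$ such that $F_H$ has slope $w_0+w(q)$ on $[q,q+1]$ for $q=0,\dots,2^n-1$.
\end{lemma}

\begin{proof}
We use induction. The network $H_0$ is a single edge $(s_0,t_0)$ of capacity $1$ and cost $w_0$. For $i\ge1$, let $m=2^{i-1}$, $W_i=w_1+\dots+w_i$, and $\gamma=w_0+W_i/2$. We obtain $H_i$ from $H_{i-1}$ by adding a new source $s_i$, a new sink $t_i$, and four edges of capacity $m$. The edges $(s_i,s_{i-1})$ and $(t_{i-1},t_i)$ have cost $0$. The edges $(s_i,t_{i-1})$ and $(s_{i-1},t_i)$ have cost $\gamma$.

Consider a flow of value $z\in[0,2m]$ in $H_i$. Suppose that it sends $y\ge0$ units through $H_{i-1}$, and $b$ and $b'$ units over the two edges of cost $\gamma$. Then $z=y+b+b'$, and the two new edges of cost $0$ carry $y+b'$ and $y+b$. This implies $y\le\min\{z,2m-z\}$. Conversely, every such $y$ is feasible with $b=b'=(z-y)/2$. Hence
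\[
F_{H_i}(z)=\min\bigl\{F_{H_{i-1}}(y)+\gamma(z-y):0\le y\le\min\{z,2m-z\}\bigr\}.
\]
All slopes of $F_{H_{i-1}}$ are at most $w_0+W_{i-1}\le\gamma$, so the largest feasible $y$ is optimal. Thus $F_{H_i}=F_{H_{i-1}}$ on $[0,m]$, and $F_{H_i}(z)=F_{H_{i-1}}(2m-z)+2\gamma(z-m)$ on $[m,2m]$. For $0\le q<m$, the slope on $[m+q,m+q+1]$ is
\[
2\gamma-w_0-w(m-1-q)=w_0+W_i-\bigl(W_{i-1}-w(q)\bigr)=w_0+w(m+q).\qedhere
\]
\end{proof}

Next, we remove the capacities. The textbook transformation to a transportation problem~\cite{AMO93} replaces them by fixed supplies and demands at the vertices. We enforce these approximately by edges of very large slope, which are fed from a common source.

\begin{lemma}
\label{lem:simulate}
Let $H$ be a network with positive integer capacities $u_e$, rational costs $\gamma_e\ge0$, and maximum flow value $Z>0$. Let $u=\sum_eu_e$, and let $\xi>0$ be rational. In polynomial time, we can construct rational numbers $\Lambda>0$ and $\Psi_0$ and a single-commodity network with affine costs, positive slopes, and non-negative offsets such that
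\[
\bigl|\Psi(u+z)-\Psi_0-\Lambda z-F_H(z)\bigr|\le\xi\qquad\text{for all }z\in[0,Z].
\]
\end{lemma}

\begin{proof}
Let $H=(V_H,E_H)$ have source $s_H$ and sink $t_H$. The new graph $G=(V,E)$ has vertex set $\{s,t\}\cup V_H\cup E_H$ and three kinds of edges.
\begin{itemize}
\item A \emph{control edge} $a$ has a target value $\tau_a$. For each $e\in E_H$ there is a control edge $(s,e)$ with target $u_e$. For each $v\in V_H$ there is a control edge $(v,t)$ whose target is the total capacity of the edges leaving $v$ in $H$.
\item An \emph{inner edge} $a$ has a price $\gamma_a$. For each $e=(v,w)\in E_H$ there are inner edges $(e,w)$ with price $\gamma_e$ and $(e,v)$ with price $0$.
\item There are two \emph{free edges}, $(s,s_H)$ and $(t_H,t)$.
\end{itemize}
The graph is acyclic. Let $\Gamma=1+\sum_{e\in E_H}\gamma_e$, $K=|E|\Gamma^2/\xi$, and $\kappa=\xi/(|E|(u+Z)^2)$. The cost functions are
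\[
c_a(y)=\begin{cases}
Ky+K(u-\tau_a)&\text{if $a$ is a control edge,}\\
\kappa y+\gamma_a&\text{if $a$ is an inner edge,}\\
\kappa y+Ku&\text{if $a$ is a free edge.}
\end{cases}
\]
All offsets are non-negative, since $\tau_a\le u$.

Let $f$ be an $s$-$t$-flow of value $u+z$, and let $\gamma(f)=\sum_{a\text{ inner}}\gamma_af_a$. Every $s$-$t$-path has exactly two edges that are not inner edges. Therefore,
\[
\sum_a\int_0^{f_a}c_a(y)\,\mathrm dy=\Psi_0+\Lambda z+P(f),
\]
where $\Lambda=2Ku$, $\Psi_0=2Ku^2-\frac K2\sum_{a\text{ control}}\tau_a^2$, and
\[
P(f)=\gamma(f)+\frac K2\sum_{a\text{ control}}(f_a-\tau_a)^2+\frac\kappa2\sum_{a\text{ not control}}f_a^2 .
\]
We have to show that $|\min_fP(f)-F_H(z)|\le\xi$.

Call $f$ \emph{exact} if $f_a=\tau_a$ on all control edges. In an exact flow, both free edges carry $z$. For $e=(v,w)\in E_H$, the edges $(e,w)$ and $(e,v)$ carry $y_e$ and $u_e-y_e$ for some $y_e\in[0,u_e]$. Flow conservation at the vertices of $V_H$ then says precisely that $y$ is an $s_H$-$t_H$-flow of value $z$ in $H$. Exact flows thus correspond bijectively to feasible flows of value $z$ in $H$, and $\gamma(f)$ is the cost of the corresponding flow. Let $f^\circ$ be an exact flow with $\gamma(f^\circ)=F_H(z)$. No edge carries more than $u+Z$, so $P(f^\circ)\le F_H(z)+\xi$.

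Now let $f$ be any flow of value $u+z$. Decompose the circulation $f^\circ-f$ into weighted simple cycles that traverse an edge $a$ forwards only if $f^\circ_a>f_a$, and backwards only if $f^\circ_a<f_a$. The cycles through $a$ have total weight $|f_a^\circ-f_a|$. Add to $f$ all cycles that contain a control edge. The resulting flow lies between $f$ and $f^\circ$ on every edge, so it is non-negative, and it is exact. Each unit of cycle weight changes $\gamma$ by at most $\Gamma$. Using $\Gamma|y|\le Ky^2/2+\Gamma^2/(2K)$, we obtain
\[
F_H(z)\le\gamma(f)+\Gamma\sum_{a\text{ control}}|f_a-\tau_a|\le P(f)+\frac{|E|\Gamma^2}{2K}\le P(f)+\xi .\qedhere
\]
\end{proof}

\begin{theorem}
\label{thm:nphard}
It is $\classNP$-hard to decide whether $\OPT$ is at most a given rational number, even for two states, one commodity, and affine costs with positive slopes and non-negative offsets. Unless $\classP=\classNP$, no algorithm computes $(1+\epsilon)$-approximate schemes for these games in time polynomial in the input size and $\log(1/\epsilon)$.
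\end{theorem}

\begin{proof}
We reduce from the $\classNP$-complete problem \textsc{Partition}~\cite{GJ79}. An instance consists of positive integers $\alpha_1,\dots,\alpha_n$ with an even sum $A$, and it asks whether $\alpha(q)=A/2$ for some $q\in\{0,\dots,2^n-1\}$. Let
\[
\beta_q=\max\{\alpha(q),A-\alpha(q)\},\qquad\beta^*=\min_q\beta_q .
\]
Then $\beta^*=A/2$ for a yes-instance, and $A/2+1\le\beta^*\le A$ for a no-instance.

\medskip
\noindent\textbf{The Network.}
Apply Lemma~\ref{lem:counter} twice: once with $w_0=0$ and $w_i=2^iA+\alpha_i$, and once with $w_0=A$ and $w_i=2^iA-\alpha_i$. In both cases $w_i-(w_1+\dots+w_{i-1})\ge2A-A>0$. On $[q,q+1]$, the two networks have slopes $2Aq+\alpha(q)$ and $2Aq+A-\alpha(q)$. Both numbers lie in $[2Aq,2Aq+A]$.

Let $H$ be the parallel composition of the two networks. It has maximum flow value $Z=2^{n+1}$, and the slopes of $F_H$ are obtained by merging the two sorted lists of slopes. So $F_H$ has slope $2Aq+A-\beta_q$ on $[2q,2q+1]$ and slope $2Aq+\beta_q$ on $[2q+1,2q+2]$. It follows that
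\begin{equation}
\label{eq:stairs}
F_H'(z)\ge A(z-2)+\beta^*\qquad\text{for all non-integral }z\in(0,Z).
\end{equation}
Indeed, on $(2q,2q+1)$ we have $F_H'(z)\ge2Aq\ge A(z-2)+A$, and on $(2q+1,2q+2)$ we have $F_H'(z)\ge A(z-2)+\beta_q$.

Set $h=1/(8A)$, and apply Lemma~\ref{lem:simulate} to $H$ with $\xi=h/16$. Together with \eqref{eq:subgradient}, it shows that for all $z\in[1,Z-1]$,
\[
\frac{F_H(z)-F_H(z-h)}h-\frac18\;\le\;\lambda(u+z)-\Lambda\;\le\;\frac{F_H(z+h)-F_H(z)}h+\frac18 .
\]
Define the affine function $g(D)=\Lambda+A(D-u-2)$ and the points $D_q=u+2q+2-h$. The left inequality and \eqref{eq:stairs} give
\begin{equation}
\label{eq:below}
\lambda(D)\ge g(D)+\beta^*-\tfrac14\qquad\text{for all }D\in[u+1,u+Z-1].
\end{equation}
The right inequality gives
\begin{equation}
\label{eq:above}
\lambda(D_q)\le\Lambda+2Aq+\beta_q+\tfrac18=g(D_q)+\beta_q+\tfrac14\qquad\text{for }q=1,\dots,2^n-2 .
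\end{equation}

\medskip
\noindent\textbf{The Prior.}
The two states have demands $d_1=u+1$ and $d_2=u+Z-1$. For $D\in[d_1,d_2]$, define the belief
\[
\nu(D)=\frac1{d_2-d_1}\Bigl(\frac{d_2-D}{d_1},\ \frac{D-d_1}{d_2}\Bigr).
\]
It is affine in $D$ and satisfies $m_1(\nu(D))=1$ and $m_2(\nu(D))=D$. Let $D^*=u+2^n+1-h$ and $\prior=\omega\,\nu(D^*)$, where $\omega=1/\|\nu(D^*)\|_1$. The threshold is
\[
R=\omega\bigl(g(D^*)+A/2+1/2\bigr).
\]
All these numbers can be computed in polynomial time.

\medskip
\noindent\textbf{Correctness.}
Let $\phi$ be any scheme, with zero beliefs omitted. We have $\sum_\sigma m_1(\phi^\sigma)=\omega$ and $\sum_\sigma m_2(\phi^\sigma)=\omega D^*$. Since $g$ is affine, \eqref{eq:virtual} and \eqref{eq:below} imply
\[
C(\phi)\ge\sum_\sigma m_1(\phi^\sigma)\Bigl(g\Bigl(\frac{m_2(\phi^\sigma)}{m_1(\phi^\sigma)}\Bigr)+\beta^*-\frac14\Bigr)=\omega\Bigl(g(D^*)+\beta^*-\frac14\Bigr).
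\]
For a no-instance, this yields $\OPT\ge R+\omega/4$.

For a yes-instance, choose $q$ with $\alpha(q)=A/2$, and let $q'=2^n-1-q$ encode the complementary subset. Then $1\le q,q'\le2^n-2$, $\beta_q=\beta_{q'}=A/2$, and $(D_q+D_{q'})/2=D^*$. So the beliefs $\frac\omega2\nu(D_q)$ and $\frac\omega2\nu(D_{q'})$ form a scheme. By \eqref{eq:virtual} and \eqref{eq:above}, its cost is at most $\omega(g(D^*)+A/2+1/4)=R-\omega/4$. This proves the first claim.

For the second claim, take $\epsilon=\omega/(4R)$, which has polynomial encoding length. A $(1+\epsilon)$-approximate scheme costs at most $R$ for a yes-instance and at least $R+\omega/4$ for a no-instance. Corollary~\ref{cor:eval} distinguishes the two cases in polynomial time.
\end{proof}

\section{Unbounded Rank or Degree}
\label{sec:apx}

Finally, we show that Theorem~\ref{thm:fptas} needs both a bound on the rank and a bound on the degree. We reduce from \textsc{Max-Cut}. Let $J=([n],E_J)$ be an undirected graph with $M$ edges, maximum degree three, and no isolated vertices. Let $\mc(J)$ be the size of a maximum cut. There is a constant $\epsilon_1>0$ such that it is $\classNP$-hard to compute a number between $(1-\epsilon_1)\mc(J)$ and $\mc(J)$ for such graphs~\cite{BK99}.

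Both reductions use the states $\{0,1,\dots,n\}$. In both, the equilibrium cost is a linear function plus, exactly or approximately, the function
\[
Q(\psi)=2\sum_{v\in[n]}(\psi_v-2\psi_0)^++\sum_{\{v,w\}\in E_J}\min\{\psi_v,\psi_w\},\qquad\psi\in\R^{n+1}_{\ge0}.
\]
The second sum rewards signals that separate adjacent vertices. The first sum penalizes schemes that try to do so with more than two classes. For $S\subseteq[n]$, let $\psi^S$ be the vector with entry $1/2$ for state $0$, entry $1$ for all $v\in S$, and entry $0$ otherwise. Note that $\psi^S+\psi^{[n]\setminus S}$ is the all-ones vector $\mathbf 1$.

\begin{lemma}
\label{lem:cut}
If non-negative vectors $\psi^\sigma$ sum to $\mathbf 1$, then $\sum_\sigma Q(\psi^\sigma)\ge M-\mc(J)$. Equality holds for the two vectors $\psi^S$ and $\psi^{[n]\setminus S}$ if $S$ defines a maximum cut.
\end{lemma}

\begin{proof}
Fix $\psi\ge0$, and let $\psi'_v=\min\{\psi_v,2\psi_0\}$. For every $y\in[0,2\psi_0]$, the set $\{v:\psi'_v>y\}$ cuts at most $\mc(J)$ edges. Integrating over $y$ gives $\sum_{\{v,w\}\in E_J}|\psi'_v-\psi'_w|\le2\psi_0\,\mc(J)$. As all degrees are at most three,
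\[
\sum_{\{v,w\}\in E_J}|\psi_v-\psi_w|\le2\psi_0\,\mc(J)+3\sum_{v\in[n]}(\psi_v-2\psi_0)^+ .
\]
With $\min\{a,b\}=(a+b-|a-b|)/2$, we get
\[
Q(\psi)\ge\frac12\sum_{\{v,w\}\in E_J}(\psi_v+\psi_w)-\psi_0\,\mc(J).
\]
Summing over $\sigma$ proves the inequality. The second claim holds because $Q(\psi^S)$ is the number of edges inside $S$.
\end{proof}

The first sum in $Q$ will come from copies of the Braess network of Example~\ref{ex:intro}.

\begin{lemma}
\label{lem:braess}
Route one unit of flow through the Braess network. Let the constant edges have cost $b\geq0$, and let the variable edges have a continuous non-decreasing cost function $g\geq0$ with $g(1)\ge b$. Then there is an equilibrium of cost $\max\{2b,\,b+g(1/2)\}$.
\end{lemma}

\begin{proof}
If $g(1/2)\ge b$, the even split between the outer paths is an equilibrium of cost $b+g(1/2)$. Otherwise, choose $x\in[1/2,1]$ with $g(x)=b$. Send $1-x$ over each outer path and $2x-1$ over the third path. Then all three paths have cost $2b$.
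\end{proof}

\begin{theorem}
\label{thm:apx}
There is a constant $\epsilon_0>0$ such that it is $\classNP$-hard to compute a signaling scheme of cost at most $(1+\epsilon_0)\OPT$ in each of the following classes of games:
\begin{enumerate}
\item[(a)] affine costs and demands of unbounded rank;
\item[(b)] a single commodity and polynomial costs of unbounded degree.
\end{enumerate}
\end{theorem}

\begin{proof}
For each class, we construct in polynomial time a game and rational numbers $\omega>0$ and $R\le116M$ with
\begin{equation}
\label{eq:apx}
R-\mc(J)\le\OPT/\omega\le R-\mc(J)+\tfrac12 .
\end{equation}
We first explain why this suffices. Given a $(1+\epsilon_0)$-approximate scheme, evaluate its cost from above with error at most $\omega/2$ by Corollary~\ref{cor:eval}, and divide by $\omega$. This gives a number $X$ with $R-\mc(J)\le X\le R-\mc(J)+\epsilon_0R+1$. Graphs with $M<2/\epsilon_0$ can be solved by enumeration. For all others, $\mc(J)\ge M/2\geq1/\epsilon_0$, and hence
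\[
(1-233\epsilon_0)\,\mc(J)\le R-X\le\mc(J).
\]
So we can take $\epsilon_0=\epsilon_1/233$.

\medskip
\noindent\textbf{Unbounded Rank.}
The prior is $\omega\mathbf 1$ with $\omega=1/(n+1)$. The network is a disjoint union of gadgets, each with its own commodity. Demands that we do not specify are zero. Fix a belief $\psi$.

For each vertex $v$, take a Braess network with variable cost $10y$ and constant cost $9$. Its commodity has demand $1$ in state $0$ and demand $2$ in state $v$. The expected edge costs are $g(x)=10(\psi_0+4\psi_v)x$ and $b=9(\psi_0+2\psi_v)$. By Lemma~\ref{lem:braess}, the gadget contributes
\[
18\psi_0+36\psi_v+2(\psi_v-2\psi_0)^+
\]
to $C(\psi)$.

For each edge $\{v,w\}$ with $v<w$, take two parallel edges with costs $3y/2$ and $5/2$. Their commodity has demand $1$ in state $v$ and demand $2$ in state $w$. This gadget contributes
\[
\min\bigl\{\tfrac32(\psi_v+4\psi_w),\ \tfrac52(\psi_v+2\psi_w)\bigr\}=\tfrac32\psi_v+5\psi_w+\min\{\psi_v,\psi_w\}.
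\]
Thus $C(\psi)-Q(\psi)$ is linear in $\psi$, with value $54n+13M/2$ at $\mathbf 1$. The signaling schemes are exactly the families $(\omega\psi^\sigma)_\sigma$ with $\psi^\sigma\geq0$ and $\sum_\sigma\psi^\sigma=\mathbf 1$. By Lemma~\ref{lem:cut}, \eqref{eq:apx} holds with $R=54n+15M/2$. Since $n\le2M$, we have $R\le116M$.

\medskip
\noindent\textbf{Unbounded Degree.}
We spread the demands so widely that each monomial in the construction is dominated by one state. Let $p=2n+1$ and $B=2(n+1)(16n+2^pM)$. For $\theta=0,\dots,n$, set
\[
d_\theta=B^\theta,\qquad\prior_\theta=\omega B^{-\theta^2-2\theta},
\]
where $\omega$ normalizes the prior. For $v\in[n]$, let $g_v(y)=B^{-v^2}(2y)^{2v+1}$. All these numbers have polynomial encoding length.

We describe a belief $\mu$ by the vector $\psi$ with $\mu_\theta=\prior_\theta\psi_\theta$, so that schemes again correspond to decompositions of $\mathbf 1$. Define
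\[
\tilde\psi_v=\sum_{\theta=0}^nB^{-(\theta-v)^2}\psi_\theta\quad(v=0,\dots,n),\qquad\hat\psi=\sum_{\theta=0}^nB^{-\theta^2-\theta}\psi_\theta .
\]
Suppose that a fraction $x$ of the players uses an edge with cost function $1$, $y$, or $g_v(y)$. Its expected cost, divided by $\omega$, is then $\hat\psi$, $\tilde\psi_0\,x$, or $\tilde\psi_v\,(2x)^{2v+1}$, respectively. With $\zeta=\|\psi\|_1/B$, we have
\begin{equation}
\label{eq:moments}
\psi_0\le\hat\psi\le\tilde\psi_0,\qquad\psi_v\le\tilde\psi_v\le\psi_v+\zeta\quad(v=0,\dots,n).
\end{equation}
The network is a series composition of gadgets. So $C(\mu)/\omega$ is the sum of their equilibrium costs under these scaled edge costs.

For each vertex $v$, take a Braess network with variable cost $8y+2g_v(y)$ and constant cost $8$. Lemma~\ref{lem:braess} applies because $\tilde\psi_0\ge\hat\psi$. The equilibrium cost of the gadget is
\[
\lambda_v=\max\{16\hat\psi,\ 8\hat\psi+4\tilde\psi_0+2\tilde\psi_v\}.
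\]
By \eqref{eq:moments},
\[
0\le\lambda_v-16\psi_0-2(\psi_v-2\psi_0)^+\le16\zeta .
\]

For each edge $\{v,w\}$, take two parallel edges with costs $g_v$ and $g_w$, and let $\lambda_{vw}$ be their equilibrium cost. One of the two edges carries at least half of the players, and the other carries at most half. Also, $\lambda_{vw}$ is at most the cost of either edge at $x=1$. Hence
\[
\min\{\psi_v,\psi_w\}\le\lambda_{vw}\le\min\bigl\{\max\{\tilde\psi_v,\tilde\psi_w\},\ 2^p\tilde\psi_v,\ 2^p\tilde\psi_w\bigr\}.
\]
If $\psi_v,\psi_w\in\{0,1\}$, the right-hand side is at most $\min\{\psi_v,\psi_w\}+2^p\zeta$.

Altogether, $C(\mu)/\omega\ge16n\psi_0+Q(\psi)$ for every $\psi\geq0$. For $\psi=\psi^S$, the two sides differ by at most $(16n+2^pM)\zeta=\|\psi\|_1/(2(n+1))$. For $\psi^S$ and $\psi^{[n]\setminus S}$, these two error bounds add up to $1/2$. By Lemma~\ref{lem:cut}, \eqref{eq:apx} holds with $R=16n+M\le33M$.
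\end{proof}

\end{document}
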